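\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\title{Effective nonvanishing\\ from vanishing on the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Cataldo's effective nonvanishing theorem for
several points and higher jets, by one vanishing statement on the blow-up of
the base. Adding a Koszul complex, we then remove the restrictions on the
position of the points.
\end{abstract}

\setcounter{section}{-1}
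\section{Introduction}

De Cataldo's Effective Nonvanishing Theorem \cite[2.2]{dC} turns lower bounds
for Seshadri constants into sections of adjoint line bundles. It is a version,
for several points and higher jets, of the nonvanishing theorem behind
Koll\'ar's effective base point freeness \cite[3.2]{Ko93}.

One is given a surjection $g:Y\to S$ of complete varieties, with $\dim S=n$,
and a line bundle $N\equiv K_Y+\Delta+M+g^*L$. Here $\Delta$ is a fractional
boundary, $M$ is nef and $g$-big or else numerically trivial, and
$L=\sum L_j$ is a sum of nef and big $\Q$-divisors. The theorem says that
$\F=g_*N$ generates $s_j$-jets simultaneously at points $x_j$ of an explicit
open set, as soon as $\e(L_j,x_j)>n+s_j$. Equality is allowed under a volume
condition.

The proof in \cite{dC} takes place on the total space. It identifies jets of
$\F$ with sections of $N$ on thickened fibers, blows up the fibers, and lifts
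the sections by showing that a map between two $H^1$'s is injective. There are
four cases. Kawamata--Viehweg vanishing or an injectivity theorem is used
according to the hypothesis on $M$, and a perturbation or a volume computation
according to the hypothesis on the $L_j$. Later variants also lift sections
from fibers: see \cite[Theorem C]{DM} for log canonical pairs, by Fujino's
injectivity theorem, and \cite{Den,Iw} for pluricanonical bundles, by $L^2$
methods.

\medskip
In this note we take cohomology on the base instead. The blow-up $b:S'\to S$
of the points, with exceptional divisors $E_j$, is itself a base extension.
For this reason
\[
b^*\F\otimes\cO_{S'}\Big(-\sum(s_j+1)E_j\Big)
\]
\emph{is a direct image of the same kind as $\F$}, with $L$ replaced by
$b^*L-\sum(n+s_j)E_j$. Sheaves of this kind have no $H^1$, and the theorem
follows. The thickened fibers, the lifting problem, the injectivity statement
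and the perturbation all drop out, and the four cases become one.

Two things are kept from earlier work. Blowing up the points is Demailly's
argument for $g=\mathrm{id}$ (\cite{Dem}, \cite[1.3]{EKL}), and the fiber
product with its adjunction formula is taken from \cite{dC}. The only deep
result we quote for the proof is Koll\'ar's vanishing theorem in degree one.
It involves no points or jets, and is no stronger than what \cite{dC} quotes
(Remark \ref{depth}). Its use for generating direct images goes back to
\cite{Ko86} and, on modifications of the base, to \cite{Ka}.

\medskip
Working on the base also gives more. With one further step, the theorem holds
at \emph{all} points of $S$, whatever the singularities of $S$ and of the
fibers (Theorem \ref{all}). That step is the Koszul proof of Skoda's theorem
in Ein--Lazarsfeld \cite{EL}, which Ein and Popa \cite{EP} have already
combined with Koll\'ar's vanishing theorem. We know of no earlier statement of
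Theorem \ref{all}. The closest results are \cite{SZ}, for multiples of an ample
and globally generated line bundle, and \cite[Theorem A]{Mu}, for
$g=\mathrm{id}$ and mild singularities.

\medskip
\S1 states the vanishing theorem and proves two easy lemmas. \S2 proves de
Cataldo's theorem. \S3, on which \S2 does not depend, treats arbitrary points.

\section{Notation and preliminaries}

Varieties are integral and defined over an algebraically closed field of
characteristic zero. Points are closed. We do not distinguish a Cartier divisor
from its invertible sheaf, and $\equiv$ is numerical equivalence.

A \emph{log pair} $(Z,\Gamma)$ consists of a nonsingular complete variety and a
$\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$.

On a complete variety, intersection numbers of nef divisors are nonnegative,
and a nef divisor is big exactly when its top self-intersection is positive.
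A divisor is \emph{$f$-big} if it is big on the generic fiber of $f$.

For a morphism $f:Z\to T$ and a sheaf $\G$ on $Z$, the Leray spectral sequence
gives an inclusion
\begin{equation}\label{leray}
H^1(T,f_*\G)\subseteq H^1(Z,\G).
\end{equation}

\begin{tm}[Koll\'ar; cf.\ {\cite[10.15 and 10.19]{Ko95}}]\label{kollar}
Let $(Z,\Gamma)$ be a log pair, $f:Z\to T$ a surjective morphism onto a
complete variety, and $A$ a nef and big $\Q$-Cartier divisor on $T$. If $P$ is
a Cartier divisor with $P\equiv K_Z+\Gamma+f^*A$, then $H^i(T,f_*P)=0$ for
$i>0$.
\end{tm}

It makes no difference whether $T$ is assumed normal, since $f$ factors through
the normalization of $T$, which is finite over $T$. The case $f=\mathrm{id}$ is
the Kawamata--Viehweg theorem.

\begin{lm}\label{h1}
Let $(Z,\Gamma)$, $f$ and $A$ be as above. Let $M$ be a $\Q$-divisor on $Z$
which is nef and $f$-big, or numerically trivial. If $P$ is a Cartier divisor
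with $P\equiv K_Z+\Gamma+M+f^*A$, then $H^1(T,f_*P)=0$.
\end{lm}

\begin{proof}
For $M\equiv0$ this is Theorem \ref{kollar}. Otherwise put $d=\dim Z$ and
$n=\dim T$, and let $Z_\eta$ be the generic fiber. The nef divisor $M+f^*A$ is
big, because
\[
(M+f^*A)^d\ \ge\ M^{d-n}\cdot(f^*A)^n\ =\ (M|_{Z_\eta})^{d-n}\,(A^n)\ >\ 0.
\]
Apply Theorem \ref{kollar} to the identity of $Z$ and use \eqref{leray}.
\end{proof}

\begin{rmk}\label{depth}
Only the case $i=1$ of Theorem \ref{kollar} was used. For comparison, here is
how it follows from the injectivity theorem quoted in \cite[1.2]{dC}. By Chow's
lemma, resolution and \eqref{leray}, one may take $Z$ and $T$ projective. For a
sufficiently ample effective divisor $H$ on $T$, the composite of the
injections $H^1(T,f_*P)\to H^1(Z,P)\to H^1(Z,P+f^*H)$ factors through
$H^1(T,f_*P\otimes H)=0$.
\end{rmk}

\medskip\noindent
{\bf Seshadri constants.}
For a nef $\Q$-Cartier divisor $L$ on a complete variety $S$ of dimension
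$n\ge1$, and a point $x\in S$, set
\[
\e(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},
\]
where $C$ runs through the integral curves containing $x$.

Given distinct points $x_1,\dots,x_p$ of $S$, we write $\m_j$ for the ideal of
$x_j$ and $e_j$ for the multiplicity of $S$ there. Thus $e_j=1$ at a nonsingular
point. We let $b:S'\to S$ be the blow-up of these points, and define Cartier
divisors $E_j$ by $\m_j\cO_{S'}=\cO_{S'}(-E_j)$.

\begin{lm}\label{sesh}
Let $L_1,\dots,L_p$ be nef $\Q$-Cartier divisors on $S$.

\noindent{\rm(\ref{sesh}.1)} We have $L_j^n\ge e_j\,\e(L_j,x_j)^n$.

\noindent{\rm(\ref{sesh}.2)} Let $t_j$ be rational numbers with
$0\le t_j\le\e(L_j,x_j)$ for all $j$ and $L_j^n>e_jt_j^n$ for some $j$. Then
$\sum(b^*L_j-t_jE_j)$ is nef and big.
\end{lm}

\begin{proof}
Let $0\le t\le\e(L_j,x_j)$. By the description of multiplicities in
\cite[\S4.3]{Fu}, the class $b^*L_j-tE_j$ has top self-intersection
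$L_j^n-e_jt^n$, and has degree $L_j\cdot C-t\mult_{x_j}C\ge0$ on the strict
transform of a curve $C$. Its degree on a contracted curve is also nonnegative,
since $-E_j$ is ample on $E_j$. So it is nef, and $t=\e(L_j,x_j)$ gives
(\ref{sesh}.1). In (\ref{sesh}.2) all the summands are nef and one is big.
\end{proof}

\section{The effective nonvanishing theorem}

We first recall the open sets which occur in de Cataldo's statement.

\begin{rmk}\label{UV}
Let $(Y,\Delta)$ be a log pair, $g:Y\to S$ a surjective morphism and $N$ a
Cartier divisor on $Y$. Let $U\subseteq S$ be the largest open set over which
$g$ is smooth and the support of $\Delta$ is transversal to the fibers, that is,
has relative simple normal crossings. It is nonsingular, because $Y$ is. Let
$V\subseteq S$ be the open set over which the formation of $g_*N$ commutes with
base extension.

The sheaf $g_*N$ is locally free on $U\cap V$. Indeed, let $W=\Spec R$ be open
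in $U\cap V$ and let $Q$ be a finite $R$-module. Base extension to the ring
$R\oplus Q$, with $Q^2=0$, gives
$H^0(W,g_*N)\otimes_RQ=H^0(g^{-1}W,N\otimes_RQ)$. The right side is left exact
in $Q$ because $g$ is flat over $W$, so $H^0(W,g_*N)$ is flat.
\end{rmk}

\begin{tm}[Effective Nonvanishing; {\cite[2.2]{dC}}]\label{main}
Suppose that:

\smallskip\noindent{\rm(\ref{main}.1)}
$(Y,\Delta)$ is a log pair and $g:Y\to S$ is a surjective morphism onto a
complete variety of dimension $n\ge1$;

\smallskip\noindent{\rm(\ref{main}.2)}
$M$ is a $\Q$-divisor on $Y$ which is nef and $g$-big, or numerically trivial;

\smallskip\noindent{\rm(\ref{main}.3)}
$L_1,\dots,L_p$, with $p\ge1$, are nef and big $\Q$-Cartier divisors on $S$, and
$N$ is a Cartier divisor on $Y$ with
\[
N\equiv K_Y+\Delta+M+g^*\sum L_j;
\]

\noindent{\rm(\ref{main}.4)}
$x_1,\dots,x_p$ are distinct points of $U\cap V$;

\smallskip\noindent{\rm(\ref{main}.5)}
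$s_1,\dots,s_p$ are nonnegative integers satisfying one of the conditions

{\rm(a)} $\e(L_j,x_j)>n+s_j$ for all $j$;

{\rm(b)} $\e(L_j,x_j)\ge n+s_j$ for all $j$, and $L_j^n>\e(L_j,x_j)^n$ for some
$j$.

\smallskip\noindent
Then the evaluation map
\begin{equation}\label{ev}
H^0(Y,N)=H^0(S,g_*N)\longrightarrow
\bigoplus_{j=1}^p g_*N\big/\m_j^{s_j+1}g_*N
\end{equation}
is surjective. In particular, $H^0(Y,N)\ne0$ if $g_*N\ne0$.
\end{tm}

\begin{rmk}
In \cite{dC}, $Y$ is assumed projective when $M\equiv0$; we do not need this.
Also, the last inequality in (b) is printed there with $\e(L_j)$, while the proof
there uses $\e(L_j,x_j)$, as we do. The infimum of the Seshadri constants over
all points cannot be meant. To see this, let $Y=S$ be the plane blown up at a
point and $L$ the pull-back of a conic. Then $\e(L,x)=2$ off the exceptional
curve and the infimum is $0$, but $K_S+L$ has no sections.
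\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
With $b:S'\to S$ as in \S1, put
\[
\F=g_*N,\qquad \fa=\prod\m_j^{s_j+1},\qquad D=\sum(s_j+1)E_j,
\]
\[
A=\sum\big(b^*L_j-(n+s_j)E_j\big).
\]
We show that $H^1(S,\fa\F)=0$. By (\ref{sesh}.1), each of (a) and (b) gives
$L_j^n>(n+s_j)^n$ for some $j$. So $A$ is nef and big by (\ref{sesh}.2).

Let $Y'=Y\times_SS'$, with projections $B:Y'\to Y$ and $g':Y'\to S'$. Smoothness
and relative simple normal crossings are preserved by base extension, and the
$x_j$ lie in $U$. Hence $B$ is birational, $(Y',B^*\Delta)$ is a log pair, and
$K_{Y'/Y}$ is the pull-back of $K_{S'/S}=(n-1)\sum E_j$. Therefore
\[
P:=B^*N-g'^*D\ \equiv\ K_{Y'}+B^*\Delta+B^*M+g'^*A .
\]
Since $g$ and $g'$ have the same generic fiber, Lemma \ref{h1} applies and gives
$H^1(S',g'_*P)=0$.

The $x_j$ lie in $V$, so $g'_*P=b^*\F\otimes\cO_{S'}(-D)$. Near the $x_j$ the
sheaf $\F$ is locally free and $S$ is nonsingular, so
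$b_*g'_*P=\F\otimes b_*\cO_{S'}(-D)=\fa\F$. By \eqref{leray},
\[
H^1(S,\fa\F)\subseteq H^1(S',g'_*P)=0 .
\]
Thus $H^0(S,\F)\to H^0(S,\F/\fa\F)$, which is the map \eqref{ev}, is surjective.
If $\F\ne0$, then its stalks are nonzero because it is torsion-free, and the
target is nonzero by Nakayama's lemma.
\end{proof}

\section{Arbitrary points}

The condition $x_j\in U\cap V$ allowed us to compute $b_*g'_*P$ exactly. But any
subsheaf of finite colength in $\fa\F$ with vanishing $H^1$ would do, and such a
subsheaf exists wherever the points lie.

\begin{tm}\label{all}
Assume {\rm(\ref{main}.1)--(\ref{main}.3)}. Let $x_1,\dots,x_p$ be any distinct
points of $S$, and $s_1,\dots,s_p$ nonnegative integers. Suppose that
\[
\e(L_j,x_j)\ge n+s_j\ \text{ for all }j,\qquad
L_j^n>e_j(n+s_j)^n\ \text{ for some }j.
\]
Then the map \eqref{ev} is surjective.
\end{tm}

\begin{rmk}
By (\ref{sesh}.1), the hypothesis follows from (a) at arbitrary points. At
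nonsingular points it also follows from (b). The factor $e_j$ cannot be dropped,
as an example from \cite[\S2]{SZ} shows. Let $g:\mathbb{P}^1\to S$ normalize a
cubic with a node $x$, and let $\deg L=2$. Then $\e(L,x)=1<\deg L$. The bundle
$N=K_{\mathbb{P}^1}+g^*L$ is trivial, while the fiber of $g_*N$ at $x$ has
dimension two.
\end{rmk}

For the proof we need Lemma \ref{h1} in all positive degrees. If $M\equiv0$ this
is Theorem \ref{kollar}. Otherwise we use the relative Kawamata--Viehweg theorem
\cite[2.17.3]{Ko97}: if $P-K_Z-\Gamma$ is $f$-nef and $f$-big, then $R^if_*P=0$
for $i>0$. It gives $H^i(T,f_*P)=H^i(Z,P)$, which vanishes for $i>0$ as before.

\begin{proof}[Proof of Theorem \ref{all}]
Put $\F=g_*N$ and $L=\sum L_j$. Let $\mu:Z\to Y$ be a log resolution of $\Delta$
and of the ideals $\m_j\cO_Y$. Then $g\mu=bf$ for a surjective morphism
$f:Z\to S'$. Since $(Y,\Delta)$ is klt, the divisor
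$\Theta=\lceil K_{Z/Y}-\mu^*\Delta\rceil$ is effective and $\mu$-exceptional.
With $\Gamma=\Theta-K_{Z/Y}+\mu^*\Delta$, we obtain a log pair $(Z,\Gamma)$ and
\[
P:=\mu^*N+\Theta\ \equiv\ K_Z+\Gamma+\mu^*M+f^*b^*L .
\]
Set $\G=f_*P$. As $\mu_*P=N$, we have $b_*\G=\F$.

\smallskip\noindent
STEP I: \emph{vanishing.} Let $D=\sum k_jE_j$, with integers
$0\le k_j\le n+s_j$. The sheaf $\F_D=b_*(\G(-D))$ has finite colength in $\F$.
We claim that
\begin{equation}\label{van}
H^i(S,\F_D)=0\quad\text{and}\quad R^ib_*(\G(-D))=0\qquad\text{for }i>0.
\end{equation}
By (\ref{sesh}.2), $b^*L-D$ is nef and big. Lemma \ref{h1} in all positive
degrees, applied to $P-f^*D$ and to $N$, gives $H^i(S',\G(-D))=0$ and
$H^i(S,\F)=0$ for $i>0$. So $H^1(S,\F_D)=0$ by \eqref{leray}, and
$H^i(S,\F_D)=H^i(S,\F)=0$ for $i\ge2$. For $i>0$ the sheaves $R^ib_*(\G(-D))$
have finite support. The Leray spectral sequence of $b$ therefore reduces to
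$H^0(S,R^ib_*(\G(-D)))=H^i(S',\G(-D))$, and these sheaves are zero.

\smallskip\noindent
STEP II: \emph{division.} Fix $j$, and write $E=E_j$ and $\m=\m_j$. Work over an
affine neighborhood of $x_j$ containing none of the other points. We claim that
\begin{equation}\label{div}
\F_{kE}=\m\,\F_{(k-1)E}\qquad\text{for }n\le k\le n+s_j.
\end{equation}
Let $W$ be a finite-dimensional space of functions generating $\m$. It generates
$\cO_{S'}(-E)$, so its Koszul complex is exact and locally split. Tensoring with
$\G(-kE)$ gives a finite exact complex
\[
\cdots\to\mathcal{C}_2\to\mathcal{C}_1\to\mathcal{C}_0\to0,\qquad
\mathcal{C}_i={\textstyle\bigwedge^i}W\otimes\G(-(k-i)E).
\]
We have $R^ib_*\mathcal{C}_{i+1}=0$ for every $i\ge1$. For $i\le n-1$ this is
\eqref{van}, since $0\le k-i-1\le n+s_j$. For $i\ge n$ it holds because the fibers
of $b$ have dimension at most $n-1$. Breaking the complex into short exact
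sequences, we find that $b_*\mathcal{C}_1\to b_*\mathcal{C}_0$ is surjective.
This is the multiplication map $W\otimes\F_{(k-1)E}\to\F_{kE}$, which proves
\eqref{div}.

\smallskip
Now take $D=\sum(n+s_j)E_j$. Near $x_j$, \eqref{div} gives
\[
\F_D=\m_j^{s_j+1}\F_{(n-1)E_j}\subseteq\m_j^{s_j+1}\F .
\]
So the target of \eqref{ev} is a quotient of the finite length sheaf $\F/\F_D$.
By \eqref{van}, $H^0(S,\F)$ maps onto $H^0(S,\F/\F_D)$.
\end{proof}

\bigskip\noindent
2020 \emph{Mathematics Subject Classification}: 14C20, 14F17.

\smallskip\noindent
\emph{Keywords and phrases}: direct image, jets, Seshadri constant, Koll\'ar
vanishing, Koszul complex.

\end{document}
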